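# Oracle inequalities and polynomial-time minimax rates for non-local means on self-similar images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-local means (NLM) is meant to exploit the repetition of patches within an image, yet its known rates of convergence concern piecewise smooth or periodic images. We introduce an iterated form of NLM that runs in polynomial time and satisfies an oracle inequality for every image. It adapts to the size and shape of the patches and to the search window. We then determine how much self-similarity is worth to an efficient denoiser. Over images with $N$ pixels that can be assembled in $k=N^\beta$ concatenation steps, the minimax mean squared error is $\sigma^2k/N$, and iterated NLM achieves $\sigma^2\sqrt{k/N}$, both up to logarithmic factors. No polynomial-time estimator improves on the latter rate by a power of $N$, under the planted clique conjecture when $\beta\ge1/2$ and under its hypergraph version for smaller $\beta$. Ideal shrinkage in a fixed orthonormal basis is not even consistent over this class.

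## 1 Introduction

Patch-based denoisers, from NLM [4] to BM3D [5], rest on the observation that images repeat themselves. The competing principle, sparsity, comes with an oracle inequality valid for every signal, from which minimax rates follow [9]. Self-similarity has had no comparable theory.

Arias-Castro, Salmon and Willett [1] bounded the risk of NLM on cartoon images, thin features and periodic patterns. Maleki, Narayan and Baraniuk [17, 18] treated piecewise constant images, and Jin, Grama and Liu [11] treated smooth ones. In most of these models, patches resemble each other because the image is locally regular. The exception is the periodic model of [1], where foreground and background patches are assumed to be well separated. The authors of [1] leave open the analysis of methods that adapt the kernel, the patch shape and the bandwidth. They also note that the advantage of NLM over wavelets on textures had only empirical support.

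Three other lines of work avoid geometric models. Universal denoisers [27] compete with every sliding-window rule, but their guarantees are limited to windows of $O(\log N)$ pixels. Compression-based denoisers [8, 28] have risk bounds for any compressible signal, but the estimators analyzed there search an exponentially large codebook. Adaptive filtering [12] mimics the best convolution filter by convex programming, which captures shift-invariant structure but not an irregular arrangement of copies. We know of no efficient estimator with a proven polynomial rate on, for example, all signals with a short Lempel–Ziv description.

The ingredients of our estimator have precedents. Recomputing weights from a previous estimate is done in [5, 13, 22]. Doubly stochastic weights were advocated by Milanfar [19], and their ability to cancel noise terms in squared distances appears in [14]. Splitting Gaussian data into independent copies is a device from aggregation theory [20].

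### 1.1 Our contribution

Theorem 4.1 is an oracle inequality for iterated NLM that makes no assumption on the image. The oracle knows the clean image. It may use patches of different sizes and shapes at different places, match them anywhere, and mix them with local polynomial fits.

We apply this to images assembled by $k$ concatenations, a standard measure of repetitiveness in data compression. The minimax risk is about $\sigma^2k/N$ (Theorem 5.1), and iterated NLM attains about $\sigma^2\sqrt{k/N}$ without knowing $k$ (Theorem 5.2). Under planted clique hypotheses, this square root is unavoidable in polynomial time (Theorem 5.3). So a patch-based method has the best exponent among all efficient denoisers, on a class where ideal shrinkage in every fixed basis fails (Proposition 5.4).

The same estimator recovers the bandwidth-oracle rate of [1] for cartoon images up to logarithmic factors. It also has a polynomial rate on hidden Markov textures whose entropy rate is polynomially small.

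### 1.2 Organization of the paper

Section 2 gives the model and the image classes, and Section 3 defines the estimator. The oracle inequality is in Section 4, and the results on self-similar images are in Section 5. Section 6 discusses limitations. All proofs are in Section 7.

### 1.3 Notation

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $\|\cdot\|_F$ for the Frobenius norm. The restriction of a vector $u$ to a set $\mathsf P$ is $u_{\mathsf P}$. A *box* is a product of integer intervals, a *strided box* is a product of arithmetic progressions, and the *area* of either is its cardinality. The letter $C$ denotes constants that depend only on parameters declared fixed, and $a\preceq b$ means $a\le Cb$.

## 2 Image estimation in Gaussian noise

Fix $d\ge1$, and let $I=\{1,\dots,n\}^d$ and $N=n^d\ge4$. We observe
$$y_i=f_i+\varepsilon_i,\qquad i\in I,$$
where the $\varepsilon_i$ are independent $\mathcal N(0,\sigma^2)$ and $\sigma$ is known. Set
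$$\mathrm{MSE}_f(\hat f)=\frac{\mathbb E\|\hat f-f\|^2}{N},\qquad \mathcal R_n(\hat f,\mathcal F)=\sup_{f\in\mathcal F}\mathrm{MSE}_f(\hat f),\qquad \mathcal R_n^*(\mathcal F)=\inf_{\hat f}\mathcal R_n(\hat f,\mathcal F).$$
Estimators may be randomized. We describe algorithms in terms of exact Gaussian variables, with the usual understanding that real numbers are rounded to polynomially many bits; see [16].

### 2.1 Self-similar images

A *picture* is a real array indexed by a box, considered up to translation.

**Definition 2.1 (Self-similar class).** A *program* is a list of pictures. Each is either a single pixel, or the concatenation along some axis of two earlier pictures whose sizes agree along the other axes. Let $\kappa(f)$ be the length of the shortest program ending with $f$, and let
$$\mathcal F^{\rm self}(k)=\{f\in[0,1]^I:\kappa(f)\le k\}.$$

These are the straight-line programs of data compression [2, 24]. When $d=1$, $\kappa(f)$ is within a factor $O(\log N)$ of the number of phrases in the Lempel–Ziv factorization of $f$ [25]. Repeated doubling shows that a constant box has $\kappa\preceq\log N$. A page showing $M$ glyphs on a grid, taken from an arbitrary font of total area $S$, has $\kappa\preceq M+S$. No smoothness or periodicity is involved, and distinct patches may be arbitrarily close.

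We also use a measure that simply counts patches.

**Definition 2.2 (Patch complexity).** Extend $f$ to $\mathbb Z^d$ by a blank symbol. Let $K_f(\ell)$ be the number of distinct patterns, not entirely blank, seen through the cubes of side $\ell$. Set $\delta(f)=\max_{1\le\ell\le n}K_f(\ell)/\ell^d$.

When $d=1$, $\delta(f)$ exceeds the number of Lempel–Ziv phrases by at most two [23].

### 2.2 Cartoon images and regular patterns

In the models of [1], $f$ samples a function on $[0,1]^d$ at the points $(i-\frac12)/n$. The function agrees with one $(\alpha,C_0)$-Hölder function on a set $\Omega$ and with another outside it.

In $\mathcal F^{\rm cartoon}(\alpha,C_0)$, the set $\Omega$ is a $C_0$-bi-Lipschitz image of a ball. In $\mathcal F^{\rm pattern}(\alpha,C_0,a)$, it is periodic with period $a$ along each axis. We will not need a lower bound on the jump between the two pieces.

## 3 An iterated form of non-local means

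### 3.1 Patch filters and plans

A *patch filter* $A$ consists of two nonempty sets $\mathsf P_A,\mathsf P'_A\subset I$ and a linear map $U_A:\mathbb R^{\mathsf P'_A}\to\mathbb R^{\mathsf P_A}$ with $\|U_A\|\le1$. It reads the patch $\mathsf P'_A$ and writes on the patch $\mathsf P_A$. We also write $A$ for the $N\times N$ matrix obtained by extending $U_A$ by zeros. Its *discrepancy* is
$$\Delta_A(u,u')=\|u_{\mathsf P_A}\|^2+\|u'_{\mathsf P'_A}\|^2-2\langle u,Au'\rangle .$$
Two examples matter here.

- A *copy* translates a box onto another box. Then $\Delta_A(u,u')=\|u_{\mathsf P_A}-u'_{\mathsf P'_A}\|^2$ is the patch distance of NLM.
- A *fit* has $\mathsf P_A=\mathsf P'_A$ and projects onto the polynomials of degree at most $r$. Then $\Delta_A(u,u)$ is twice the residual sum of squares of local polynomial regression.

A *library* $\mathcal A$ is a finite set of patch filters containing the identity on $I$. The *standard library* consists of all copies and all fits on strided boxes, for a fixed degree $r$. It has at most $2N^3$ elements.

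**Definition 3.1 (Plan).** A plan is a vector $w\in[0,\infty)^{\mathcal A}$ such that
$$\sum_Aw_A\mathbf 1_{\mathsf P_A}=\sum_Aw_A\mathbf 1_{\mathsf P'_A}=\mathbf 1_I .$$
For $0<\tau\le1$, its smoother, discrepancy and cost are
$$V_w=\sum_Aw_AA,\qquad \Delta_w=\sum_Aw_A\Delta_A,\qquad |w|_\tau=\sum_Aw_A\Big(1+\min\{\|A\|_F,1/\tau\}\Big).$$

Thus every pixel is written with total weight one and read with total weight one. When only copies are used, $V_w$ is a patchwise NLM filter with doubly stochastic weights.

### 3.2 Iterated NLM (INLM)

Set
$$L=\lceil\log_2N\rceil,\qquad \tilde\sigma^2=(2L+1)\sigma^2,\qquad \lambda=4L\tilde\sigma^2\log(12|\mathcal A|N^2).$$
Draw independent $z^{(1)},\dots,z^{(2L+1)}\sim\mathcal N(0,\tilde\sigma^2\mathrm{Id})$, let $\bar z$ be their mean, and put $y^{(j)}=y+z^{(j)}-\bar z$. Computing covariances shows that the $y^{(j)}$ are independent $\mathcal N(f,\tilde\sigma^2\mathrm{Id})$.

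Start from $W_0=\mathrm{Id}$. For $j=1,\dots,L$, put $\tau_j=2^{j-1-L}$. Let $\hat w_j$ be a plan that minimizes, to within $\sigma^2$,
$$\Delta_w\big(y^{(2j-1)},\,W_{j-1}y^{(2j)}\big)+\lambda\Big(2\tau_j\|V_w\|_F^2+|w|_{\tau_j}\Big),\tag{1}$$
and set $W_j=V_{\hat w_j}W_{j-1}$. The estimator is
$$\hat f^{\rm INLM}=W_L\,y^{(2L+1)}.$$

Each pass is a convex quadratic program in $|\mathcal A|$ variables, so INLM runs in polynomial time. The first pass compares noisy patches, as NLM does. Later passes compare noisy patches with denoised ones. As $\tau_j$ grows, variance becomes more expensive and patches become cheaper, so the method moves from a few large patches to many small ones.

The following heuristic, which the proofs do not use, explains the iteration. The squared distance between two noisy patches of $m$ pixels fluctuates by $\sigma^2/\sqrt m$ per pixel. In $\mathcal F^{\rm self}(k)$, such a patch typically has at least $\nu\approx N/(km)$ copies. A single pass then has error about $\sigma^2(1/\sqrt m+1/\nu)$, which suggests the rate $(k/N)^{1/3}$. But once one of the two patches has been averaged over its copies, the fluctuation drops to $\sigma^2/\sqrt{\nu m}=\sigma^2\sqrt{k/N}$, whatever $m$ is. The patches can then shrink without loss of resolution.

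## 4 Oracle inequalities

### 4.1 Iterated NLM mimics the patch oracle on every image

For $0<\tau\le1$, define the oracle risk
$$\mathcal O_\tau(f)=\frac1N\min_w\Big\{\Delta_w(f,f)+\sigma^2\tau\|V_w\|_F^2+\sigma^2|w|_\tau\Big\},$$
where the minimum is over all plans.

The term $\Delta_w(f,f)$ bounds the squared bias of $V_wy$, and $\sigma^2\|V_w\|_F^2$ is its variance. So $\mathcal O_1(f)$ is the risk of the best patch method that knows $f$ and pays about $\sigma^2$ for each patch it places. For smaller $\tau$, the oracle pays less for variance and more for each large copied patch.

**Theorem 4.1.** *Fix $C_1$, and let $\mathcal A$ be any library with $|\mathcal A|\le N^{C_1}$. For every $f\in\mathbb R^I$ and every $\sigma>0$,*
$$\mathrm{MSE}_f(\hat f^{\rm INLM})\le C\log^4N\,\sup_{0<\tau\le1}\mathcal O_\tau(f).$$

The oracle may use an unrelated plan for each $\tau$. The library may contain oriented patches, rotated or reflected copies, and fits on wedges. The theorem therefore covers the joint adaptation of kernel, patch shape and search window, the question left open in [1, Section 7], for this particular adaptive method.

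From here on we use the standard library.

### 4.2 Consequences for cartoon images and regular patterns

Write $\mathcal R^{\rm MO}=(\sigma^2/N)^{2\alpha/(d+2\alpha)}$ for the membership-oracle rate of [1]. Let $A_n=\log n$ if $d=1$, and $A_n=1$ otherwise.

**Corollary 4.2.** *Fix $C_0$ and $0<\alpha\le r+1$, and let $\sigma\le1$. Then*
$$\mathcal R_n(\hat f^{\rm INLM},\mathcal F^{\rm cartoon}(\alpha,C_0))\preceq\log^4N\,\big(\mathcal R^{\rm MO}+\sigma^2A_n/n\big).$$
*If $a\le1$ and $na$ is an integer, then*
$$\mathcal R_n(\hat f^{\rm INLM},\mathcal F^{\rm pattern}(\alpha,C_0,a))\preceq\log^4N\,(na)^{2\alpha d/(d+2\alpha)}\,\mathcal R^{\rm MO}.$$

Up to logarithms, the first bound is the bandwidth-oracle rate of [1], which is minimax for fixed $\sigma$ and $\alpha\ge1$ [26]. It is obtained without knowing $\alpha$. The second may be compared with the bound $(na)^d\mathcal R^{\rm MO}$ that [1] proves for NLM under a separation condition.

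The proof uses only fits, in the manner of partition estimators [7]. The results of the next section depend on copies.

## 5 Performance analysis for self-similar images

When $\beta\in(0,1)$ is fixed below, $k$ stands for $\lceil N^\beta\rceil$.

### 5.1 Iterated NLM attains the square root of the minimax rate

The statistical benchmark follows from a standard counting argument.

**Theorem 5.1.** *Fix $\beta\in(0,1)$. For $\sigma\le1$ and $n$ large,*
$$\sigma^2\frac kN\preceq\mathcal R_n^*(\mathcal F^{\rm self}(k))\preceq\sigma^2\frac{k\log N}N .$$

The upper bound is attained by an exhaustive search over programs. In polynomial time we have the following.

**Theorem 5.2.** *For every $f\in\mathbb R^I$ and every $\sigma>0$,*
$$\mathrm{MSE}_f(\hat f^{\rm INLM})\le C\log^4N\,\inf_{g\in\mathbb R^I}\left\{\frac{\|f-g\|^2}N+\sigma^2\sqrt{\frac{\min\{\kappa(g),\delta(g)\}}N}\right\}.$$
*In particular, $\mathcal R_n(\hat f^{\rm INLM},\mathcal F^{\rm self}(k))\preceq\sigma^2\sqrt{k/N}\,\log^4N$ for every $k$.*

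The repetitions need not be exact, since it suffices that $f$ be close to a repetitive image.

### 5.2 The square root is a computational barrier

Consider a random $t$-uniform hypergraph on $v$ vertices. Under the null hypothesis, each hyperedge is present independently with probability $1/2$. Under the alternative, we also add all hyperedges within a uniformly random set of $\lceil v^\gamma\rceil$ vertices.

**Hypothesis $\mathrm{PC}_t$.** *For every $\gamma\in(0,1/2)$, no polynomial-time test has both error probabilities tending to zero as $v\to\infty$.*

$\mathrm{PC}_2$ is the planted clique conjecture. For $t\ge3$, $\mathrm{PC}_t$ follows from the hypergraphic planted clique conjecture [15, 29].

**Theorem 5.3.** *Fix $\sigma>0$, $\beta\in(0,1)$ and an integer $t\ge1/\beta$. If $\mathrm{PC}_t$ holds, then for no $\eta>0$ is there a polynomial-time estimator with*
$$\mathcal R_n(\hat f,\mathcal F^{\rm self}(k))=O\big(N^{-\eta}\sqrt{k/N}\big).$$

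The theorem applies in every dimension and to all efficient estimators, whether or not they use patches. The images in its proof take only two values, with a jump-to-noise ratio of order $1/\log N$.

### 5.3 No basis captures self-similarity

The benchmark for thresholding in an orthonormal basis $\Psi$ is the ideal risk of [9],
$$\mathcal I_\Psi(f)=\frac1N\sum_{\psi\in\Psi}\min\{\langle f,\psi\rangle^2,\sigma^2\}.$$
An estimator that multiplies each coefficient by a nonrandom factor has MSE at least $\mathcal I_\Psi(f)/2$, even if the factors are chosen knowing $f$.

**Proposition 5.4.** *Fix $\beta\in(0,1)$. Let $\sigma\le1$, and let $n$ be a large power of two. For every orthonormal basis $\Psi$, there is $f\in\mathcal F^{\rm self}(k)$ with $\mathcal I_\Psi(f)\ge\sigma^2/C$.*

### 5.4 Random textures

It is suggested in [1] that NLM can handle a random texture only if the texture has little randomness. In dimension one, the following bound shows that small entropy is enough, with no mixing or identifiability condition.

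**Corollary 5.5.** *Let $d=1$ and $f_i=\phi(X_i)$, where $\phi$ is any real function. Let $X$ be a stationary Markov chain, independent of the noise, with $S$ states and entropy rate $H$. Then*
$$\mathbb E\,\mathrm{MSE}_f(\hat f^{\rm INLM})\preceq\sigma^2\sqrt{H+S/N}\;\log^{9/2}N .$$

## 6 Discussion

The table collects the bounds, omitting logarithmic factors.

| Image class | Method | Worst-case MSE |
|---|---|---|
| $\mathcal F^{\rm self}(k)$ | best estimator | $\sigma^2k/N$ |
| | INLM | at most $\sigma^2\sqrt{k/N}$ |
| | any polynomial-time estimator | not below $\sqrt{k/N}$ by a power of $N$, under $\mathrm{PC}_t$ |
| | ideal shrinkage in a basis | of order $\sigma^2$ |
| $\mathcal F^{\rm cartoon}$ | INLM | at most $\mathcal R^{\rm MO}+\sigma^2/n$ |
| $\mathcal F^{\rm pattern}$ | INLM | at most $(na)^{2\alpha d/(d+2\alpha)}\mathcal R^{\rm MO}$ |

The analysis of NLM in [1] uses patches large enough that those on opposite sides of an edge are told apart with high probability. A general texture offers no such margin, and some matches will be wrong. Our proof allows wrong matches and bounds their total cost. Because plans are doubly stochastic, the error already made grows by only a factor $1+O(1/L)$ in each pass, so $L$ passes are affordable.

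Several limitations remain. Theorem 5.3 is conditional. Our upper bounds are for the iterated estimator, and we prove no lower bound for NLM with a single pass. The noise must be Gaussian with known variance. The logarithmic factors are not optimized, and they make Corollary 5.5 uninformative for a fixed positive entropy rate. Finally, (1) is far too large to solve at realistic image sizes with the standard library, and we report no experiments.

## 7 Proofs

### 7.1 Preliminary results

#### 7.1.1 Some algebra

**Lemma 7.1.** *Let $A=(\mathsf P,\mathsf P',U)$ be a patch filter and $w$ a plan.*

1. *$\Delta_A(u,u')$ is at least $\|u_{\mathsf P}-Uu'_{\mathsf P'}\|^2$ and at least $\|u'_{\mathsf P'}-U^Tu_{\mathsf P}\|^2$.*
2. *$\Delta_w(u,u')=\|u\|^2+\|u'\|^2-2\langle u,V_wu'\rangle$ is a nonnegative quadratic form in $(u,u')$. Moreover, $\|V_w\|\le1$ and $\|u-V_wu'\|^2\le\Delta_w(u,u')$.*
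3. *$1\le|w|_\tau\le2N$.*

*Proof.* For part 1, expand the squares and use $\|U\|\le1$.

The identity in part 2 follows from the constraints on $w$, and nonnegativity follows from part 1. Taking unit vectors $u,u'$ gives $\|V_w\|\le1$. The last inequality then follows by expanding the square.

For part 3, use $\sum_Aw_A|\mathsf P_A|=N$, together with $|\mathsf P_A|\le N$ and $1+\|A\|_F\le2|\mathsf P_A|$. ∎

#### 7.1.2 Some probability

The next lemma is the key estimate. It says that the noise in a patch comparison is governed by the variance of the previous pass.

**Lemma 7.2.** *Fix $f$, $\tau\in(0,1]$ and a matrix $W$ with $\|W\|\le1$. Let $\xi,\xi'$ be independent $\mathcal N(0,\tilde\sigma^2\mathrm{Id})$, and put $g=Wf$ and $\zeta=W\xi'$. There is a random variable $\rho\ge0$ with $\mathbb E\rho\le\lambda$ such that, for all plans $w$ simultaneously,*
$$\Big|\Delta_w(f+\xi,g+\zeta)-\Delta_w(f,g)-\|\xi\|^2-\|\zeta\|^2\Big|\le\frac{\Delta_w(f,g)}L+\lambda|w|_\tau+\frac\lambda2\tau\|W\|_F^2+\rho .$$

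*Proof.* For $A=(\mathsf P,\mathsf P',U)$, we have
$$\Delta_A(f+\xi,g+\zeta)=\Delta_A(f,g)+\|\xi_{\mathsf P}\|^2+\|\zeta_{\mathsf P'}\|^2+2G_A-2\langle\xi,A\zeta\rangle,$$
where
$$G_A=\langle\xi_{\mathsf P},f_{\mathsf P}-Ug_{\mathsf P'}\rangle+\langle\zeta_{\mathsf P'},g_{\mathsf P'}-U^Tf_{\mathsf P}\rangle .$$
When summed with the weights $w_A$, the two squared norms give $\|\xi\|^2+\|\zeta\|^2$, whatever the plan.

The variable $G_A$ is a centered Gaussian. By Lemma 7.1(1) and $\|W\|\le1$, its variance is at most $2\tilde\sigma^2\Delta_A(f,g)$. For each $A$, consider the following $N+2$ variables:

- $G_A$, divided by its standard deviation;
- each coordinate of $A\zeta$, divided by its standard deviation;
- $\langle\xi,A\zeta\rangle/(\tilde\sigma\|A\zeta\|)$.

With the convention $0/0=0$, each is standard normal or zero. For the last one, condition on $\zeta$. Let $Z$ be the largest absolute value of all these variables, over all $A$. Then $\|A\zeta\|\le Z\tilde\sigma\|AW\|_F$, so that
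$$2|G_A|\le\frac{\Delta_A(f,g)}L+2L\tilde\sigma^2Z^2,\qquad|\langle\xi,A\zeta\rangle|\le\tilde\sigma^2Z^2\|AW\|_F .$$

Let $W_{\mathsf P'}$ consist of the rows of $W$ indexed by $\mathsf P'$. We have $\|AW\|_F\le\|A\|_F$, and also $\|AW\|_F\le\|W_{\mathsf P'}\|_F\le1/\tau+\tau\|W_{\mathsf P'}\|_F^2$. Hence
$$\|AW\|_F\le\min\{\|A\|_F,1/\tau\}+\tau\|W_{\mathsf P'}\|_F^2 .$$
Since $\sum_Aw_A\|W_{\mathsf P'_A}\|_F^2=\|W\|_F^2$, the left side in the lemma is at most
$$\frac{\Delta_w(f,g)}L+2\tilde\sigma^2Z^2\Big(L|w|_\tau+\tau\|W\|_F^2\Big).$$
The last bracket is at most $3LN$.

Put $z_0=2\log(12|\mathcal A|N^2)$, so that $\lambda=2L\tilde\sigma^2z_0$. Since $L\ge2$, the stated inequality holds with $\rho=6LN\tilde\sigma^2(Z^2-z_0)_+$. Finally,
$$\mathbb E(Z^2-z_0)_+\le\int_{z_0}^\infty2|\mathcal A|(N+2)e^{-x/2}\,dx\le\frac1N,$$
so $\mathbb E\rho\le6L\tilde\sigma^2\le\lambda$. ∎

The following conversion of bits into Gaussians is due to [16]; see also [3].

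**Lemma 7.3.** *Let $\mu=1/\log v$. There is a polynomial-time randomized map that sends the bit $1$ to $\mathcal N(\mu,1)$, and a fair bit to a law within total variation distance $v^{-\omega(1)}$ of $\mathcal N(0,1)$.*

*Proof.* Let $\varphi_0,\varphi_\mu$ be the two densities, and let $\epsilon=\int(\varphi_\mu-2\varphi_0)_+$. The integrand vanishes below $(\log2)/\mu$, so $\epsilon\le\exp(-\log^2v/C)$ for large $v$.

Send $1$ to $\varphi_\mu$, and send $0$ to $(2\varphi_0-\varphi_\mu)_+/(1+\epsilon)$. The average of these two densities is within $\epsilon$ of $\varphi_0$ in $L^1$. The second can be sampled by rejection from $\varphi_0$, with acceptance probability at least $1/2$. Stopping after $v$ trials adds an error of at most $2^{-v}$. ∎

#### 7.1.3 Some combinatorics

The next proof uses boxes with a box removed, an idea from the balancing of straight-line programs [2, 10].

**Lemma 7.4.** *Let $\kappa(g)\le k$ and $1\le m\le N$. Then $I$ can be partitioned into at most $(4d+3)N/m$ boxes such that the distinct pictures of $g$ on these boxes have total area at most $km$.*

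*Proof.* Take a shortest program for $g$. For a picture $X$ in it, let $|X|$ be its area and $b(X)=\lceil|X|/m\rceil-1$. If $X$ is the concatenation of its children $X'$ and $X''$, then $b(X')+b(X'')\le b(X)$.

We fix a tiling of each $X$ recursively. If $b(X)=0$, then $X$ is a single tile, of area at most $m$. Otherwise, descend from $X$, moving to a child with the same value of $b$ as long as there is one. We stop at a sub-picture $Y$ with $b(Y)=b(X)\ge1$ whose children $Y',Y''$ both have smaller values of $b$. The *frame* $X\setminus Y$ has area less than $m$ and splits into at most $2d$ boxes. Tile $X$ by these boxes together with the tilings of $Y'$ and $Y''$.

Let $F(X)$ be the number of frames used, empty ones included. We claim that $F(X)\le2b(X)-1$ whenever $b(X)\ge1$, and argue by induction.

- If $b(Y'),b(Y'')\ge1$, then $F(X)\le1+(2b(Y')-1)+(2b(Y'')-1)\le2b(X)-1$.
- If exactly one of them is positive, it is at most $b(X)-1$, so $F(X)\le2b(X)-2$.
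- If both vanish, then $F(X)=1$.

The tiling of $g$ therefore has at most $(2d+1)F(g)+1\le(4d+3)N/m$ tiles. Each picture of the program contributes either itself or its frame to the stock of distinct tiles, and in both cases this has area at most $m$. ∎

Now let $n$ and $s\ge2$ be powers of two, and let $e\ge1$ satisfy $s^e\le n$. Divide $I$ into cubes of side $s^e$, called *slots*. Put $\mathcal D=\{0,\dots,s-1\}^d$. Identify each slot with $\mathcal D^e$ by writing coordinates in base $s$, least significant digit first. A *motif* is a product set $S_1\times\dots\times S_e\subset\mathcal D^e$.

**Lemma 7.5.** *Suppose that $f$ equals a constant on one motif in each of at most $M$ slots and vanishes elsewhere. Suppose that at most $G$ motifs occur and that all their factors have at most $q$ elements, where $M,G,q\ge1$. Then $\kappa(f)\preceq\max\{M,Gq\}\log N$.*

*Proof.* We count the distinct nonzero pictures of $f$ on dyadic cubes of side $2^j$. If $2^j\ge s^e$, there are at most $M$.

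Otherwise $s^{i-1}\le2^j<s^i$ for some $i\le e$. A dyadic cube of side $s^i$ is either zero or carries $S_1\times\dots\times S_i$ for one of the $G$ motifs. It has at most $q$ nonzero dyadic subcubes of side $s^{i-1}$, and hence at most $q$ of side $2^j$. So there are at most $Gq$ nonzero pictures at this scale.

Each dyadic cube is assembled from its children by $2^d-1$ concatenations. Summing over the scales gives the bound. ∎

### 7.2 Proofs of the main results

#### 7.2.1 Proof of Theorem 4.1

By Lemma 7.1(2), $\|W_j\|\le1$ for all $j$. Define
$$\Phi_j=\|f-W_jf\|^2+\lambda2^{j-L}\|W_j\|_F^2 .$$
Then $\Phi_0\le\lambda$. Since $y^{(2L+1)}$ is independent of $W_L$ and $\tilde\sigma^2\le\lambda$,
$$N\,\mathrm{MSE}_f(\hat f^{\rm INLM})=\mathbb E\big[\|f-W_Lf\|^2+\tilde\sigma^2\|W_L\|_F^2\big]\le\mathbb E\Phi_L .$$

Fix $j$ and condition on the earlier passes. Write $W=W_{j-1}$, $g=Wf$, $\tau=\tau_j$ and $\hat w=\hat w_j$, and let $w$ attain $\mathcal O_\tau(f)$. Compare the values of (1) at $\hat w$ and at $w$, and apply Lemma 7.2 to both. The terms $\|\xi\|^2+\|\zeta\|^2$ and $\lambda|\hat w|_\tau$ cancel, which leaves
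$$\begin{aligned}\Big(1-\frac1L\Big)\Delta_{\hat w}(f,g)+2\lambda\tau\|V_{\hat w}\|_F^2\le{}&\Big(1+\frac1L\Big)\Delta_w(f,g)+\lambda\tau\|W\|_F^2\\&+2\lambda\big(\tau\|V_w\|_F^2+|w|_\tau\big)+2\rho+\sigma^2 .\end{aligned}$$

Lemma 7.1(2) gives $\|f-W_jf\|^2\le\Delta_{\hat w}(f,g)$ and $\|W_j\|_F\le\|V_{\hat w}\|_F$. As $2\tau=2^{j-L}$, the left side is at least $(1-1/L)\Phi_j$.

For the right side, write $(f,g)=(f,f)+(0,g-f)$. Since $\Delta_w$ is a nonnegative quadratic form and $\Delta_w(0,u)=\|u\|^2$,
$$\Delta_w(f,g)\le(1+L)\Delta_w(f,f)+\Big(1+\frac1L\Big)\|f-g\|^2 .$$

Now take expectations. Using $\mathbb E\rho\le\lambda$, $|w|_\tau\ge1$ and $\lambda\le C\sigma^2\log^3N$, we obtain
$$\Big(1-\frac1L\Big)\mathbb E\Phi_j\le\Big(1+\frac1L\Big)^2\mathbb E\Phi_{j-1}+CN\log^3N\;\mathcal O_{\tau_j}(f).$$
The product $(1+1/L)^{2L}(1-1/L)^{-L}$ is less than $30$. Iterating the recursion gives
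$$\mathbb E\Phi_L\le30\lambda+CN\log^3N\sum_{j=1}^L\mathcal O_{\tau_j}(f).$$
The first term is absorbed by the second because $N\mathcal O_\tau(f)\ge\sigma^2$. ∎

#### 7.2.2 Proof of Corollary 4.2

Given a partition of $I$ into $M$ strided boxes, put weight one on the fit over each cell. This is a plan, and $V_w$ is an orthogonal projection of rank at most $CM$. Hence, for all $\tau$,
$$N\mathcal O_\tau(f)\le2\|f-V_wf\|^2+C\sigma^2M.\tag{2}$$
Suppose that every cell lies on one side of $\partial\Omega$ and is either a single pixel or has side at most $nh$. Taylor expansion then gives $\|f-V_wf\|^2\le CNh^{2\alpha}$.

For cartoon images, let $h=(\sigma^2/N)^{1/(d+2\alpha)}$. Start from the dyadic cubes whose side is the largest power of two not exceeding $\max\{1,nh\}$, intersected with $I$. Split a cube whenever it contains pixels from both sides. The set $\partial\Omega$ is a Lipschitz image of a sphere, so at most $C(n/2^j)^{d-1}$ cubes of side $2^j$ are split. Thus $M\preceq h^{-d}+n^{d-1}A_n$.

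For patterns, let $h=(\sigma^2a^d)^{1/(d+2\alpha)}$. Start from cubes of side $\max\{1,\lfloor nh\rfloor\}$, and split each into its residue classes modulo $na$. Thus $M\preceq(na)^dh^{-d}$.

In both cases, (2) and Theorem 4.1 give the claim. ∎

#### 7.2.3 Proof of Theorem 5.1

Erasing the pixel values from the programs of length at most $k$ leaves at most $k(1+dk^2)^k$ skeletons. Each generates a linear space $E$ of dimension at most $k$. Least squares over the union of those that lie in $\mathbb R^I$ satisfies
$$\|\hat f-f\|\le2\max_E\|\Pi_{E+\mathbb Rf}\,\varepsilon\|,$$
where $\Pi$ denotes orthogonal projection. A union bound for chi-square variables gives $\mathbb E\|\hat f-f\|^2\preceq\sigma^2k\log N$.

For the lower bound, consider images that vanish outside a corner cube of side $\lfloor(k/4)^{1/d}\rfloor$. For large $n$ they satisfy $\kappa\le k/2+C\log N\le k$. Give the pixels of this cube independent uniform values in $\{0,\sigma\}$. Each then has Bayes risk at least $\sigma^2/C$. ∎

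#### 7.2.4 Proof of Theorem 5.2

By Lemma 7.1(2), $\Delta_w(u,u)\le4\|u\|^2$. Hence $\Delta_w(f,f)\le2\Delta_w(g,g)+8\|f-g\|^2$, and
$$\mathcal O_\tau(f)\le2\mathcal O_\tau(g)+8\|f-g\|^2/N .$$
By Theorem 4.1, it suffices to show that $N\mathcal O_\tau(g)\preceq\sigma^2\sqrt{kN}$ for all $\tau$, where $k\ge1$ now denotes either $\kappa(g)$ or $\delta(g)$.

Put $m=\sqrt{N/k}/\tau$. The plan that uses only the identity gives
$$N\mathcal O_\tau(g)\le\sigma^2(\tau N+1+\sqrt N).$$
This is enough if $m>N$, since then $\tau N\le\sqrt N$. It is also enough if $m<1$, since then $k>N$.

Let $1\le m\le N$. We will construct a plan with
$$\Delta_w(g,g)=0,\qquad\|V_w\|_F^2\le km,\qquad\sum_Aw_A\preceq N/m.\tag{3}$$
Since $|w|_\tau\le(2/\tau)\sum_Aw_A$, such a plan gives
$$N\mathcal O_\tau(g)\preceq\sigma^2\Big(\tau km+\frac N{\tau m}\Big)=2\sigma^2\sqrt{kN}.$$

*Case $k=\kappa(g)$.* Take the tiling of Lemma 7.4, and group the tiles that carry the same picture. In a group of $\nu$ tiles, give weight $1/\nu$ to each of the $\nu^2$ copies between them. This is a plan with $\Delta_w(g,g)=0$, and its total weight is the number of tiles. The matrix $V_w$ is an orthogonal projection whose rank is the total area of the distinct tiles. So (3) holds.

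*Case $k=\delta(g)$.* Let $\ell=\lfloor m^{1/d}\rfloor$ and $Q=\{0,\dots,\ell-1\}^d$. Group the positions $p$ for which $p+Q$ meets $I$ according to the pattern seen through $p+Q$. Let $P(p,p')=1/\nu$ if $p$ and $p'$ belong to the same group of size $\nu$, and $P(p,p')=0$ otherwise.

Within a group, the boxes $(p+Q)\cap I$ are translates of each other, because their blanks coincide. Give the copy from $(p'+Q)\cap I$ to $(p+Q)\cap I$ the weight $P(p,p')/\ell^d$, adding weights when a copy occurs more than once. Every pixel lies in exactly $\ell^d$ of the cubes $p+Q$, so this is a plan. It has $\Delta_w(g,g)=0$ and total weight $(n+\ell-1)^d/\ell^d\preceq N/m$. Finally,
$$V_w(i,i')=\ell^{-d}\sum_{x\in Q}P(i-x,i'-x)$$
is an average of submatrices of $P$. Hence $\|V_w\|_F^2\le\|P\|_F^2=K_g(\ell)\le km$. ∎

#### 7.2.5 Proof of Theorem 5.3

Suppose that such an estimator exists. Put $e=t-1$, and choose $\gamma\in(0,1/2)$ with $e(1/2-\gamma)<\eta$. We construct a test that contradicts $\mathrm{PC}_t$. Throughout, $v$ is large, and $\tilde O$ hides powers of $\log v$.

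**Parameters.** Let $s$ be the largest power of two with $p:=s^d\le v/\log v$. Let $n$ be the smallest power of two with $N^{1-\beta}\ge(p\log^2v)^e$. Since $\beta/(1-\beta)\ge1/e$, we have
$$v\le N\le v^{C},\qquad k\ge p\log^2v,\qquad N/k=\tilde O(v^e).$$
There are $N/p^e\ge k$ slots. Set aside $R=\lfloor k/(p\log^2v)\rfloor\ge1$ disjoint *batches* of $p$ slots each. Put
$$\theta=\frac{\lceil v^\gamma\rceil}v,\qquad B=\lceil1/\theta\rceil,\qquad\pi=\frac\theta{1+(B-1)\theta}\in[\theta/2,\theta],\qquad\mu=\frac1{\log v}.$$
Note that $B\pi\le1$, and that $p\theta$ grows like a power of $v$.

**A random self-similar image.** In each batch, independently, draw $B$ motifs whose factors contain each point of $\mathcal D$ independently with probability $\theta$. Each slot of the batch independently receives motif number $b$ with probability $\pi$, for $b=1,\dots,B$, and otherwise receives nothing. Let $f$ equal $\mu\sigma$ on the motifs so placed, and zero elsewhere.

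Let $\mathcal E$ be the event that all factors have size in $[p\theta/2,\,2p\theta]$ and that every motif is given to at least $p\theta/4$ slots. Chernoff bounds and a union bound show that $\mathbb P(\mathcal E)\to1$. On $\mathcal E$, apply Lemma 7.5 with $M=Rp$ and $Gq\le2RBp\theta\le4Rp$. It gives $\kappa(f)\preceq Rp\log N=o(k)$, so $f\in\mathcal F^{\rm self}(k)$.

**Embedding the hypergraph.** Fix disjoint vertex sets $\mathcal U,\mathcal U',\mathcal U_1,\dots,\mathcal U_e$, each of size $p$. Identify each $\mathcal U_i$ with $\mathcal D$. The test will look only at these $(t+1)p=o(v)$ vertices.

Drawing $j$ balls with or without replacement from an urn of $v$ balls in two colors gives color sequences within total variation distance $4j/v$ [6]. Under the alternative we may therefore assume, at a cost of $o(1)$, that these vertices belong to the clique independently with probability $\theta$.

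Choose a batch uniformly at random, and index its slots by $\mathcal U$. Generate all other batches, and motifs $2,\dots,B$ of the chosen batch, as above. Give each slot of the chosen batch motif number $b$ with probability $\pi$, for $b=2,\dots,B$, and otherwise call the slot *open*.

Outside the open slots, generate $y$ by adding Gaussian noise to the image just described. In an open slot $u$, apply Lemma 7.3 to the indicator of the hyperedge $\{u,x_1,\dots,x_e\}$. Multiply the result by $\sigma$ and assign it to the pixel $(x_1,\dots,x_e)$.

Under the alternative, let $\Gamma$ be the motif whose $i$th factor is the set of clique vertices in $\mathcal U_i$. Regard $\Gamma$ as motif number $1$ of the chosen batch, and say that slot $u$ receives it if $u$ is open and belongs to the clique. This has probability $\theta(1-(B-1)\pi)=\pi$.

So the motifs and their assignments have exactly the law described above, independently of the choice of batch. By Lemma 7.3, at a further cost of $Nv^{-\omega(1)}=o(1)$ in total variation, we may assume that $y=f+\varepsilon$.

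**The estimator finds the motif.** Run the estimator on $y$, and write $\mathcal R_n$ for its worst-case risk. The joint law of $y$, $\mathcal E$ and the assignments is invariant under renumbering the motifs within a batch, and the batch was chosen uniformly. Hence the squared error summed over the slots that receive $\Gamma$, multiplied by $\mathbf 1_{\mathcal E}$, has expectation at most $N\mathcal R_n/(RB)$.

Let $T$ be the smallest squared error in any one of these slots. On $\mathcal E$ there are at least $p\theta/4$ of them, so
$$\mathbb E[T\mathbf 1_{\mathcal E}]\le\frac{4N\mathcal R_n}{RBp\theta}\le\frac{4N\mathcal R_n}{Rp}=\tilde O\big(N^{-\eta}\sqrt{N/k}\big)=\tilde O(v^{e/2-\eta}).$$

For $u\in\mathcal U$, let $\hat\Gamma_u\subset\mathcal D^e$ be the set of pixels of slot $u$ where the estimate exceeds $\mu\sigma/2$. In the slot attaining $T$, we have $|\hat\Gamma_u\triangle\Gamma|\le4T/(\mu\sigma)^2$. On $\mathcal E$, we also have $|\Gamma|\ge(p\theta/2)^e$, which equals $v^{\gamma e}$ up to logarithmic factors. Since $\gamma e>e/2-\eta$, Markov's inequality shows that, with probability tending to one,
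$$|\hat\Gamma_u\triangle\Gamma|\le|\Gamma|/10\quad\text{for some }u\in\mathcal U.\tag{4}$$

**The test.** Reject the null if there are $u\in\mathcal U$ and $u'\in\mathcal U'$ such that $|\hat\Gamma_u|\ge\log^2v$ and at least three quarters of the hyperedges $\{u',x_1,\dots,x_e\}$, for $x\in\hat\Gamma_u$, are present. This takes polynomial time.

Under the alternative, $\mathcal U'$ contains a clique vertex with probability tending to one. By (4), some $\hat\Gamma_u$ is large enough and has a fraction at least $9/11$ of its points in $\Gamma$. So the test rejects with probability tending to one.

Under the null, the hyperedges that meet $\mathcal U'$ were not used to build $y$, so they are independent of all the sets $\hat\Gamma_u$. By Hoeffding's inequality, the test rejects with probability at most $p^2\exp(-\log^2v/8)\to0$. This contradicts $\mathrm{PC}_t$. ∎

#### 7.2.6 Proof of Proposition 5.4

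Fix an integer $e>1/\beta$, and let $s$ be the largest power of two with $s^e\le n$. Choose one slot $\Lambda$, so that $|\Lambda|\ge2^{-de}N$. Let $f$ be the indicator of a motif in $\Lambda$ whose factors are independent uniformly random subsets of $\mathcal D$. By Lemma 7.5, $\kappa(f)\preceq N^{1/e}\log N=o(k)$.

For $\psi\in\Psi$, the coefficient $X=\langle f,\psi\rangle$ is a polynomial of degree at most $e$ in independent random signs. Its part of degree $e$ shows that $\mathbb EX^2\ge4^{-e}\|\psi_\Lambda\|^2$. Bonami's lemma [21, Chapter 9] states that $\mathbb EX^4\le9^e(\mathbb EX^2)^2$. The Paley–Zygmund inequality then gives $\mathbb P(X^2\ge\mathbb EX^2/2)\ge9^{-e}/4$.

Since $\sigma\le1$ and $\|\psi_\Lambda\|\le1$, it follows that
$$\mathbb E\min\{X^2,\sigma^2\}\ge36^{-e}\sigma^2\|\psi_\Lambda\|^2/8 .$$
Summing over $\psi$ and using $\sum_\psi\|\psi_\Lambda\|^2=|\Lambda|$ gives $\mathbb E\,\mathcal I_\Psi(f)\ge\sigma^2/C$. ∎

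#### 7.2.7 Proof of Corollary 5.5

Choose a most likely successor for each state. Call a step of the chain *exceptional* if it goes anywhere else. For any probability vector $(p_j)$, the quantity $1-\max_jp_j$ is at most $-\log\max_jp_j$, which is at most the entropy. So the expected number of exceptional steps is at most $NH$.

For each state and each $j\le\log_2N$, consider the word of length $2^j$ obtained by following the chosen successors. All these words fit in one program of length $O(S\log N)$. Each stretch of $f$ between exceptional steps is a concatenation of $O(\log N)$ of them. Hence $\mathbb E\kappa(f)\preceq(S+NH)\log N$. Apply Theorem 5.2 conditionally on $X$, followed by Jensen's inequality. ∎
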